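# Complete and incomplete decoherence of an impurity in a one-dimensional Fermi sea with mass imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an impurity released from one site into a lattice Fermi sea at zero temperature. Short-time simulations by Visuri *et al.* indicated that an infinitely heavy bath causes the strongest decoherence. We prove that this ordering is reversed at long times, for every nonzero interaction and every partial filling. In the infinitely heavy bath, the purity of the impurity stays above a positive constant forever. For equal masses, it tends to zero at least as fast as a power of time. We also derive the weak-coupling rates of decoherence and dissipation for all mass ratios. Both diverge at equal masses and nowhere else, and the heavy bath is a strict local minimum of the decoherence rate.

## I. Introduction

A particle loses its spatial coherence when its surroundings acquire a record of its position [1]. Ultracold atoms make it possible to ask which surroundings do this most effectively, since the purity of a state can be measured [2] and two species can be given different tunneling energies [3].

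Visuri, Kinnunen, Baarsma, and Törmä [4] posed this question for an impurity in a chain of free fermions. Simulating up to 100 sites for several tunneling times, they found that decoherence is strongest for infinitely heavy bath particles, whereas dissipation is strongest for equal masses. They supported these findings with a heuristic model containing one bath particle and with a broadened linear response function.

Both special mass ratios have been studied from other angles. An immobile quantum bath acts as an average over static potentials [5], and the resulting localization has been examined numerically at high temperature [6]. The standard localization theorems for two-valued potentials [7,8] and their nonstationary extension [9] assume independent sites. They do not cover a frozen Fermi sea, in which the configuration outside an interval determines the particle number inside it [10].

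For equal masses the model is integrable [11], and its one-impurity wave functions are single determinants [12]. In the continuum, this has led to Fredholm determinant formulas for the Green's function [13], the density matrix of a polaron eigenstate [14], and the momentum after injection [15]. On the lattice, spectral functions have been calculated [16], and the finite-particle propagator has been written as a multiple contour integral [17]. Decoherence through the orthogonality catastrophe [18] is well understood for the internal state of a pinned impurity [19]. To our knowledge, the long-time purity of a mobile impurity has not been determined at either mass ratio.

In this article, we show that decoherence is complete for equal masses and incomplete in the infinitely heavy bath. The result holds on the infinite chain, at finite density, and for any interaction strength. At weak coupling, we also obtain the rates for every mass ratio.

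The model is defined in Sec. II. The main result is stated in Sec. III A and explained in Secs. III B and III C. The weak-coupling rates are derived in Secs. III D and IV, and Sec. V contains the conclusions. The appendices give the proofs needed for the main result.

## II. Model and the analytical method

We set $J_\downarrow=1$ for the impurity and write $r=J_\uparrow/J_\downarrow$, so that $r=0$ is the infinitely heavy bath. The Hamiltonian of Ref. [4] is

$$
H=h+rH_0+U\sum_x|x\rangle\langle x|\,n_x,\qquad H_0=-\sum_y(c_y^\dagger c_{y+1}+\text{h.c.}).
$$

Here $|x\rangle$ is the impurity position, $(h\varphi)(x)=-\varphi(x+1)-\varphi(x-1)$, and $n_y=c_y^\dagger c_y$ refers to the bath.

The initial state is $|0\rangle\otimes\Omega$, where $\Omega$ is the Fermi sea with filling $f$ and $k_F=\pi f$. Bath energies are measured from that of $\Omega$, and $\Pi$ denotes the one-particle projector on $|k|<k_F$. For the evolved state $\sum_x|x\rangle\otimes\Psi_x(t)$, the reduced density matrix and its purity are

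$$
\rho_{xy}=\langle\Psi_y,\Psi_x\rangle,\qquad \mathcal P_r(t)=\operatorname{Tr}\rho^2 .
$$

The interaction is bounded, so the Dyson series for $\langle x|e^{-iHt}|0\rangle e^{irH_0t}$ converges in norm in the algebra of bath operators. It defines the dynamics of the infinite chain and shows that $\mathcal P_r(t)$ is continuous in $r$. The substitution $c_y\to(-1)^yc_y^\dagger$ shows that the purity is unchanged under $(U,f)\to(-U,1-f)$.

Expanding instead in the impurity hopping gives

$$
\|\Psi_x(t)\|\le\sum_{n\ge|x|}\frac{(2t)^n}{n!}. \tag{1}
$$

The weight outside $|x|\le6t$ is therefore exponentially small. Since $\mathcal P_r\ge\sum_x\rho_{xx}^2$, every bath obeys $\mathcal P_r(t)\ge c/t$ for $t\ge1$. Throughout, $c$ and $C$ are positive constants that may depend on $U$ and $f$.

## III. Decoherence of the impurity

### A. Purity of the density matrix at long times

Our main result is the following. *For every $U\ne0$ and $0<f<1$, there are positive constants $c$, $C$, and $\alpha$ such that, for all $t\ge1$,*

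$$
\mathcal P_0(t)\ge c, \tag{2}
$$

$$
\mathcal P_1(t)\le Ct^{-\alpha}. \tag{3}
$$

The Rényi entropy $-\ln\mathcal P$ thus remains bounded in the heavy bath. For equal masses it is of order $\ln t$, which is the largest order that Eq. (1) permits for any mass ratio.

In particular, $\mathcal P_1(t)<\mathcal P_0(t)$ at all sufficiently late times. By continuity, at each such time every $r$ close enough to 1 gives a lower purity than every $r$ close enough to 0.

### B. The infinitely heavy bath

At $r=0$, the occupations $\eta_y\in\{0,1\}$ of the bath are conserved, and

$$
\rho(t)=\mathbb E\,|\psi_\eta(t)\rangle\langle\psi_\eta(t)|,\qquad \psi_\eta(t)=e^{-i(h+U\eta)t}\delta_0 .
$$

The average is over the discrete sine process, that is, the determinantal process with kernel $\Pi$.

We prove in Appendix A that $h+U\eta$ almost surely has pure point spectrum. The idea is to view $\eta$ as one row of a random lozenge tiling. Conditioning on most of the tiling then leaves a positive density of particles that choose independently between two adjacent sites.

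Approximating $\delta_0$ by a finite sum of eigenfunctions shows that, almost surely,

$$
\sup_t\sum_{|x|>L}|\psi_\eta(x,t)|^2\to0\qquad(L\to\infty).
$$

By dominated convergence, there is an $L$ with $\sum_{|x|\le L}\rho_{xx}(t)\ge1/2$ at all times. Hence $\mathcal P_0(t)\ge1/[4(2L+1)]$, which is Eq. (2).

### C. Equal masses

For $r=1$, Appendix B gives the exact state as a single integral,

$$
\Psi_x(t)=\int_{-\pi/2}^{\pi/2}\frac{d\theta}{\pi}\,\big[\xi_x^+(\theta)+\xi_x^-(\theta)\big]. \tag{4}
$$

The parameter $\theta$ labels the spin rapidity, and each $\xi^\pm_x$ is a Slater state of norm at most one. The two terms describe an unbound and a paired impurity.

Appendix C derives Eq. (3) from two properties of this integral. First, the phase of the integrand oscillates rapidly. For a given $x$, only a range of $\theta$ of width about $t^{-1/2}$ contributes, so the impurity spreads over a number of sites proportional to $t$.

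Second, the bath states belonging to two typical impurity positions have an overlap that decreases as a power of $t$. For most $\theta$, this is Anderson's orthogonality catastrophe. Near $\theta=\pm\pi/2$ the phase shifts vanish, but the impurity then carries a hole or an extra particle that marks its position.

### D. Weak interaction

For arbitrary $r$, we define the decoherence rate

$$
\gamma(r)=\lim_{t\to\infty}\lim_{U\to0}\frac{1-\mathcal P_r(t)}{U^2t}.
$$

In the interaction picture, let $U\Psi_\perp$ be the part of the first-order correction that is orthogonal to the initial state in both the impurity and the bath factor. The Schmidt decomposition gives $1-\mathcal P_r=2U^2\|\Psi_\perp\|^2+O(U^3)$.

At first order, a bath particle moves from momentum $Q-q/2$ to $Q+q/2$, and the impurity from $K+q/2$ to $K-q/2$. The Pauli principle restricts the variables to

$$
0<Q<\pi,\qquad |Q-k_F|<q/2<\min(Q+k_F,\,2\pi-Q-k_F). \tag{5}
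$$

With $z=4\sin(q/2)$, the amplitude is $a=\int_0^t e^{i\tau z(r\sin Q-\sin K)}d\tau$. Denoting the uniform average over $K$ by a bar, we have

$$
\|\Psi_\perp\|^2=\int\frac{dQ\,dq}{(2\pi)^2}\Big(\overline{|a|^2}-|\bar a|^2\Big).
$$

Let $D(\nu)=(1-\nu^2)^{-1/2}/\pi$ on $|\nu|<1$ be the probability density of $\sin K$. Then $\overline{|a|^2}/t$ equals $2\pi/z$ times a Fejér mean of $D$ at $\nu=r\sin Q$. For $|\nu|\ne1$, this mean tends to $D(\nu)$, while $\bar a=\int_0^te^{i\tau z\nu}J_0(z\tau)d\tau$ stays bounded.

The Fejér mean is bounded by a multiple of the maximal function of $D$, and hence by $C|1-\nu^2|^{-1/2}$. Moreover, over the range (5),

$$
\int\frac{dq}{\sin(q/2)}=2\ln\left|\frac{\sin Q+\sin k_F}{\sin Q-\sin k_F}\right| .
$$

Dominated convergence therefore applies for $r\ne1$ and gives

$$
\gamma(r)=\frac1{\pi^2}\int_0^{Q_r}\frac{dQ}{\sqrt{1-r^2\sin^2Q}}\,\ln\left|\frac{\sin Q+\sin k_F}{\sin Q-\sin k_F}\right|, \tag{6}
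$$

where $Q_r=\arcsin\min(1,1/r)$. At $r=1$ the integral diverges at $Q=\pi/2$. Fatou's lemma then gives $\gamma(1)=\infty$, and also $\gamma(r)\to\infty$ as $r\to1$.

The integrand increases with $r$ on $[0,1)$, so the heavy bath has the *smallest* rate in this whole range. At half filling, $\gamma(0)=4G/\pi^2$, where $G$ is Catalan's constant. Up to normalization, Eq. (6) is the unbroadened form of the integrated structure factor that Ref. [4] used to interpret dissipation.

For a light bath, expanding the logarithm gives

$$
\gamma(r)\simeq\frac{2}{\pi^2r^2\sin\pi f}\qquad(r\to\infty).
$$

The rate increases as the filling is lowered from $1/2$. This offers an explanation for the faster decoherence at $f=0.2$ than at $f=0.5$, which was observed for $r=5$ and $10$ and left open in Ref. [4]. For $r=10$, $f=1/2$, $U=1$, and $t=6$, the estimate $1-\gamma U^2t\approx0.988$ is consistent with the purity $0.99$ reported there.

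## IV. Dissipation

Golden-rule relaxation of an impurity in a continuum gas was studied in Ref. [20]. On the lattice, each of the excitations above raises the bath energy by $zr\sin Q$. Weighting $\overline{|a|^2}$ by this energy and using the same limit argument, we obtain

$$
\lim_{t\to\infty}\lim_{U\to0}\frac{\Delta E_{\rm bath}}{U^2t}
=\frac{4r}{\pi^2}\int_0^{Q_r}\frac{\min(Q,k_F,\pi-k_F)\,\sin Q}{\sqrt{1-r^2\sin^2Q}}\,dQ . \tag{7}
$$

This rate vanishes at $r=0$, increases strictly on $[0,1)$, and diverges only at $r=1$. It confirms the equal-mass maximum of Ref. [4] at weak coupling and every filling.

The divergences of Eqs. (6) and (7) mean that the coefficients of $U^2$ grow faster than linearly in time. Both come from collisions with total momentum near $\pi$, where the relative motion of two equal masses has no dispersion.

## V. Conclusions

An infinitely heavy bath localizes the impurity and thereby limits its decoherence. An equal-mass bath lets the impurity spread and keeps a record of its position, so that the purity tends to zero. The ordering seen in the simulations of Ref. [4] is therefore transient, at every interaction strength and partial filling. At weak coupling, the asymptotic rates of decoherence and dissipation both single out equal masses.

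We have not determined the sharp exponent in Eq. (3) or the time at which the two purities cross. The long-time behavior at fixed $U$ for $r\ne0,1$ also remains open.

## Appendix A: Localization in the infinitely heavy bath

### 1. Independent variables in the Fermi sea

We use the translation-invariant ergodic Gibbs measure on lozenge tilings of the plane with lozenge densities $f$, $(1-f)/2$, and $(1-f)/2$. It has the following known properties [21].

- Given the tiling outside a finite region, the tiling inside is uniformly distributed.
- Along a lattice line that bisects lozenges of the first type, the unit edges covered by lozenges form the discrete sine process with density $f$.
- The measure is mixing under translations.
- Every finite patch of a plane tiling has positive probability. This follows from the first property and the extension theorem for height functions, because the slope is not extremal.

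We identify the edges of the line with the sites $y$. Consider the unit hexagon centered at the vertex between edges $y$ and $y+1$. If no lozenge crosses its boundary, it has two tilings, which give $(\eta_y,\eta_{y+1})=(1,0)$ and $(0,1)$.

Call the cell $\{4j,\dots,4j+3\}$ *active* if this holds for both $y=4j$ and $y=4j+2$. Such cells occur in the tiling whose interlacing rows have covered edges alternately at $2\mathbb Z$ and $2\mathbb Z+3/2$. Active cells therefore almost surely have a density $\nu>0$ per site on both half-lines.

We condition on the set of active cells and on the tiling outside their hexagons. Flipping any one of these hexagons preserves both the measure and the conditioning. Their orientations are consequently independent fair coins. All probabilities below are conditional.

### 2. Transfer matrices

At energy $E$, define

$$
M=\begin{pmatrix}-E&-1\\1&0\end{pmatrix},\quad N=\begin{pmatrix}1&U\\0&1\end{pmatrix},\quad N'=\begin{pmatrix}1&0\\-U&1\end{pmatrix}.
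$$

An empty site has transfer matrix $M$, and an occupied site has $NM=MN'$. A hexagon thus contributes $MNM$ or $MN'M$. Apart from fixed factors on the left and right, an active cell contributes $G_2^{j_2}G_1^{j_1}$, where $j_1,j_2\in\{0,1\}$ are its coins and

$$
G_1=M^2\begin{pmatrix}1+U^2&U\\U&1\end{pmatrix}M^{-2},\qquad G_2=\begin{pmatrix}1&U\\U&1+U^2\end{pmatrix}.
$$

Both matrices are hyperbolic. A common eigenvector would require $\det[G_1,G_2]=0$. This determinant is a polynomial in $E$ and equals $4U^6$ at $E=0$, so it has finitely many zeros. Fix a compact energy interval $I$ that avoids them.

Following Refs. [22,8], we use the unitary action $(\mathcal U_GF)(z)=F(G^{-1}z)$ on $L^2(\mathbb R^2)$. There is a $q<1$ such that

$$
\tfrac14\|(1+\mathcal U_{G_2})(1+\mathcal U_{G_1})\|\le q\qquad(E\in I).
$$

Otherwise there would be energies $E_n\to E$ and unit vectors $F_n$ that are asymptotically invariant under both operators. A weak limit of the angular distributions of $|F_n|^2$ would be a probability measure on directions invariant under $G_1$ and $G_2$. This is impossible, since such a measure must be supported on the eigendirections of each matrix.

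If the transfer matrix $T$ contains $j$ complete active cells, independence gives $\|\mathbb E\,\mathcal U_T\|\le q^j$. Taking a matrix element between indicator functions of planar sets yields

$$
\Pr(T\mathcal D\subset\mathcal D')\le q^j\sqrt{|\mathcal D'|/|\mathcal D|}.
$$

Choosing two discs gives

$$
\Pr(\|T\|\le L)\le Lq^j. \tag{A1}
$$

If $\|T\|\le B$ always holds, with $B\ge2$, then for all unit vectors $v,w$ we also have

$$
\Pr\big(|\langle w,Tv\rangle|\le B^{-3}\big)\le C\sqrt{\ln B}\;q^j. \tag{A2}
$$

To see this, rotate the two frames so that $\langle w,Tv\rangle=T_{21}$. On the event in question, $\det T=1$ gives $3/4\le|T_{11}T_{22}|\le5/4$, so both diagonal entries have modulus at least $3/(4B)$. The rectangle $[0,1]\times[0,B^{-2}]$ is then mapped into the set $|z_1z_2|\le7B^{-2}$, $|z_{1,2}|\le3B$. This set has area $O(B^{-2}\ln B)$, which proves Eq. (A2).

Now take an interval of $n+1$ sites in $[-5n,5n]$, with $n$ large. Write its transfer matrix as $T_3T_2T_1$, where each outer factor covers $\lfloor\epsilon n\rfloor$ sites, and freeze the cells cut by this division. By the ergodic theorem, $T_2$ contains at least $\nu n/2$ active cells, and each outer factor contains at least $\nu\epsilon n/2$.

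By Eq. (A1), $\|T_2\|\ge q^{-\nu n/4}$ except with exponentially small probability. Given $T_2$, apply Eq. (A2) to $T_1$, testing against the most expanded direction of $T_2$. Given both, apply it to $T_3$. Except with exponentially small probability, these two steps cost at most a factor $B_0^{6\epsilon n}$, where $B_0\ge2$ bounds the one-site matrices. For small $\epsilon$ there is thus a $\delta>0$ such that

$$
\Pr\big(|\langle w,Tv\rangle|\le e^{\delta n}\big)\le e^{-\delta n}, \tag{A3}
$$

uniformly in $E\in I$, in the unit vectors, and in the interval.

### 3. Pure point spectrum

We finish with a two-box argument of the type used in Ref. [23]. Let $d$, $d_L$, and $d_R$ be the determinants of $h+U\eta-E$ on $[x-n,x+n]$, $[x-n,x-1]$, and $[x+1,x+n]$. Define

$$
\Sigma_x=\{E\in I:\ |d|\le e^{\delta n}\max(|d_L|,|d_R|)\}.
$$

Each determinant equals $\langle e,Te\rangle$ for the corresponding interval, with $e=(1,0)$. Hence $|d|\le e^{\delta n}|d_L|$ implies $|\langle e,T_{[x,x+n]}v\rangle|\le e^{\delta n}$, where $v$ is the unit vector along $T_{[x-n,x-1]}e$. We condition on the left half, apply Eq. (A3), and treat $d_R$ symmetrically. This gives $\Pr(E\in\Sigma_x)\le2e^{-\delta n}$.

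The set $\Sigma_x$ is defined by polynomials of degree $O(n)$, so it consists of $O(n)$ closed intervals. If two such sets meet, one contains an endpoint of the other. For $3n\le|x|\le4n$, the sets $\Sigma_x$ and $\Sigma_0\cup\Sigma_1$ are independent, and so they meet with probability $O(ne^{-\delta n})$. By the Borel–Cantelli lemma, almost surely none of these pairs meet once $n$ is large.

Let $\psi\neq0$ be a polynomially bounded solution at $E\in I$. For $E\notin\Sigma_x$, Cramer's rule gives

$$
|\psi(x)|\le e^{-\delta n}\big(|\psi(x-n-1)|+|\psi(x+n+1)|\big).
$$

Since $\psi(0)$ and $\psi(1)$ cannot both vanish, $E\in\Sigma_0\cup\Sigma_1$ for all large $n$. The inequality then holds for all $3n\le|x|\le4n$, and $\psi$ decays exponentially.

By Schnol's theorem [24], spectrally almost every energy has a polynomially bounded solution. The spectrum in $I$ is therefore pure point. Countably many such intervals cover all but finitely many energies, and a finite set cannot support continuous spectrum. This completes the proof.

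## Appendix B: Time evolution for equal masses

### 1. Definitions

By particle-hole symmetry, we may take $u=-U/4>0$. For $|\theta|<\pi/2$, define $\kappa>0$ by $\cos\theta\sinh\kappa=u$, and set

$$
k_\pm=\theta\pm i\kappa,\qquad \sin k_\pm=\Lambda\pm iu,\qquad E_b=-4\cos\theta\cosh\kappa .
$$

The rapidity $\Lambda=\sin\theta\cosh\kappa$ increases from $-\infty$ to $\infty$. Primes on these functions denote $\theta$ derivatives.

Let $s$ be the one-particle operator $\sin k$, and let $\sigma_x$ multiply by $\operatorname{sgn}(y-x)$. We define

$$
A_x=s-\Lambda+iu\sigma_x,\qquad R=(s-\Lambda-iu)^{-1},
$$

$$
b_x(y)=\sqrt{\tanh\kappa}\;e^{i\theta(y-x)-\kappa|y-x|},
$$

and let $g_x$ be the normalization of $(iu-\Lambda)R^\dagger\delta_x$.

The commutator $[s,\sigma_x]$ has entries only in row or column $x$. Hence $\|A_x\varphi\|=\|R^{-1}\varphi\|$ whenever $\varphi(x)=0$, so $A_xR$ is isometric on $g_x^\perp$. A vector $v$ is orthogonal to the image exactly when $A_x^\dagger v$ vanishes away from $x$, which forces $v\propto b_x$. We therefore obtain a unitary operator

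$$
V_x=A_xR\,(1-|g_x\rangle\langle g_x|)+|b_x\rangle\langle g_x| . \tag{B1}
$$

We also need the scattering phase and its derivative,

$$
S(k)=\frac{\sin k-\Lambda+iu}{\sin k-\Lambda-iu},\qquad m(k)=\partial_\theta\arg S=\frac{2u\Lambda'}{(\sin k-\Lambda)^2+u^2}.
$$

The integral $\int\frac{dk}{2\pi}(\sin k-\sin k_+)^{-1}=i/\cos k_+$ and the relation $k_+'=\Lambda'/\cos k_+$ give

$$
\int\frac{dk}{2\pi}\,m=2,\qquad \int\frac{dk}{2\pi}\,2m\sin k=E_b'=\frac{4\sin\theta}{\cosh\kappa}. \tag{B2}
$$

Since $\langle g_n,g_0\rangle=\int\frac{dk}{4\pi}m\,e^{ikn}$ and $\int m\,d\theta=2\pi$, it follows that

$$
\langle g_1,g_0\rangle=\frac{i\sin\theta}{\cosh\kappa},\qquad \int\frac{d\theta}{\pi}\langle g_n,g_0\rangle=\delta_{n0}. \tag{B3}
$$

Finally, $\Gamma(A)$ denotes the operator that applies $A$ to every orbital, and $c^\dagger(\varphi)=\sum_y\varphi(y)c_y^\dagger$. Until the last subsection, we work with finitely many bath particles.

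### 2. Two families of solutions

Set

$$
W_x^+=c(b_x)\Gamma(V_x),\qquad W_x^-=e^{2i\theta x}c^\dagger(b_x)\Gamma(V_x).
$$

With $E_+=0$ and $E_-=E_b$, these operators satisfy

$$
-W^\pm_{x+1}-W^\pm_{x-1}+(H_0+Un_x)W_x^\pm=W_x^\pm(H_0+E_\pm). \tag{B4}
$$

To prove this, consider $L_x=\Gamma(A_x)c_x$, which is the operator form of the determinant wave function of Ref. [12]. We have

$$
L_{x\pm1}=\Gamma(A_x)c_{x\pm1}\mp iu\,c_x^\dagger\Gamma(A_x)c_xc_{x\pm1}.
$$

Outside column $x$, the only nonzero entries of $(h+U|\delta_x\rangle\langle\delta_x|)A_x-A_xh$ are $\mp i(u+U/2)$ at $(x,x\pm1)$. Therefore

$$
-L_{x+1}-L_{x-1}+(H_0+Un_x)L_x-L_xH_0=i\Big(2u+\frac U2\Big)c_x^\dagger\Gamma(A_x)c_x(c_{x+1}-c_{x-1})=0.
$$

Since $W_x^+$ is an $x$-independent multiple of $L_x\Gamma(R)$, and $\Gamma(R)$ commutes with $H_0$, this proves the upper case of Eq. (B4).

The identity for $L_x$ involves only finite-range kernels, so it also holds pointwise for non-normalizable orbitals. We apply it to $e_+\wedge e_-\wedge\Gamma(R)\Phi$, where $e_\pm(y)=e^{ik_\pm y}$ and $\Phi$ is arbitrary. The first two orbitals contribute the energy $E_b$ and, under translation, the factor $e^{2i\theta x}$.

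At $x=0$, write $e_+\wedge e_-=e\wedge d$, with $e=(e_++e_-)/2$ and $d=e_--e_+$. For $\beta(y)=e^{i\theta y-\kappa|y|}$,

$$
e(0)=1,\quad d(0)=0,\quad A_0e=iu\sigma_0\beta,\quad A_0d=-2iu\beta .
$$

Subtracting multiples of $e$ from the remaining orbitals shows that $L_0$ produces a multiple of $c^\dagger(b_0)\Gamma(\tilde V)\Phi$, where

$$
\tilde V=(A_0-iu|\sigma_0\beta\rangle\langle\delta_0|)R .
$$

This operator agrees with $V_0$ on $g_0^\perp$. With $R_{00}=\langle\delta_0,R\delta_0\rangle$, we have

$$
A_0RR^\dagger\delta_0=(\operatorname{Re}R_{00}+i\sigma_0\operatorname{Im}R_{00})\beta,\qquad (RR^\dagger)_{00}=\operatorname{Im}R_{00}/u .
$$

Thus $\tilde Vg_0\propto b_0$, and $c^\dagger(b_0)\Gamma(\tilde V)=c^\dagger(b_0)\Gamma(V_0)$. This proves the lower case.

### 3. Resolution of the identity

We next show that

$$
\int\frac{d\theta}{\pi}\sum_\pm W_x^\pm W_{x'}^{\pm\dagger}=\delta_{xx'}. \tag{B5}
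$$

For $x=x'$, this is the anticommutation relation.

For $(x,x')=(1,0)$, the unitary $X=V_1V_0^\dagger$ is the identity on the orthogonal complement of $b_0$ and $b_1$. Their span has the orthonormal basis $e_L,e_R$, the normalized restrictions of $\beta$ to $y\le0$ and $y\ge1$. With $\lambda=(1+e^{-2\kappa})^{-1/2}$ and $\mu=e^{-\kappa}\lambda$,

$$
b_0=\lambda e_L+\mu e_R,\qquad b_1=e^{-i\theta}(\mu e_L+\lambda e_R).
$$

We complete these vectors to orthonormal bases of the same orientation by

$$
b_0^\perp=-\mu e_L+\lambda e_R,\qquad b_1^\perp=e^{i\theta}(-\lambda e_L+\mu e_R).
$$

By Eq. (B3), $a:=\langle b_1,Xb_0\rangle=i\sin\theta/\cosh\kappa$.

To find $\det X$, expand $V_0^\dagger b_1$ and $V_1^\dagger b_0$ in $g_0,g_1$, and test them against $R^{-1}\delta_1$ and $R^{-1}\delta_0$, respectively. Comparing $V_0^\dagger b_0\wedge V_0^\dagger b_1$ with $V_1^\dagger b_0\wedge V_1^\dagger b_1$ then gives

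$$
\det X=\frac{(A_0^\dagger b_1)(1)}{(A_1^\dagger b_0)(0)}=\frac{e_+(-1)-e_-(-1)}{e_+(1)-e_-(1)}=-e^{-2i\theta}.
$$

The operator $\sum_\pm W_1^\pm W_0^{\pm\dagger}$ acts only on these two modes. It equals $a$ when both are empty, and $e^{2i\theta}a^*\det X=a$ when both are filled. On one particle it equals

$$
e^{2i\theta}|b_1\rangle\langle b_0|+\det X\,|b_1^\perp\rangle\langle b_0^\perp|
=a+\Big[\frac{\cos k_-}{\cosh\kappa}|e_R\rangle\langle e_L|+\text{h.c.}\Big].
$$

Using $k_+'=\cos k_-/(\cos\theta\cosh\kappa)$, we can combine the three cases as

$$
\sum_\pm W_1^\pm W_0^{\pm\dagger}=a+2u\sum_{y\ge1,\;y'\le0}\big[k_+'e^{ik_+(y-y')}c_y^\dagger c_{y'}+\text{h.c.}\big].
$$

The first term is odd in $\theta$. The others are derivatives of functions that vanish at $\theta=\pm\pi/2$. The integral is therefore zero.

Let $\mathcal E_{xx'}$ be the difference between the two sides of Eq. (B5). By Eq. (B4), the Hermitian matrix $\mathcal E$ commutes with $H$. Suppose that it vanishes for $|x-x'|\le n$, where $n\ge1$. The commutation relation then shows that $\mathcal E_{x+n+1,x}$ is independent of $x$.

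The integrand of this element is a translate of a number-conserving polynomial in finitely many fermion modes. As $x\to\infty$, it tends strongly to its vacuum expectation $\langle g_{n+1},g_0\rangle$, whose integral vanishes by Eq. (B3). Equation (B5) follows by induction.

### 4. The evolved Fermi sea

Equations (B4) and (B5) give

$$
\langle x|e^{-iHt}|0\rangle=\int\frac{d\theta}{\pi}\sum_\pm W_x^\pm e^{-i(H_0+E_\pm)t}W_0^{\pm\dagger},
$$

since both sides solve the same initial value problem. We multiply by $e^{iH_0t}$ on the right and define

$$
Z_x=V_xe^{-iht}V_0^\dagger e^{iht},\qquad \zeta_x=V_xe^{-iht}g_0 .
$$

The operator $Z_x-1$ is trace class, as noted after Eq. (C5), so $\Gamma(Z_x)$ is a norm limit of polynomials in the bath operators. The vacuum representation of the fermion algebra is faithful. The resulting identity, and likewise Eq. (B5), therefore also holds on the infinite Fermi sea. This proves Eq. (4), with

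$$
\xi_x^+=c(b_x)c^\dagger(\zeta_x)\Gamma(Z_x)\Omega,\qquad
\xi_x^-=e^{2i\theta x-iE_bt}c^\dagger(b_x)c(\zeta_x)\Gamma(Z_x)\Omega .
$$

We will also use that, for any measurable set $\mathcal N$ of angles,

$$
\sum_x\Big\|\int_{\mathcal N}\frac{d\theta}{\pi}\,\xi_x^\pm\Big\|^2\le\frac{|\mathcal N|}{\pi}. \tag{B6}
$$

Indeed, let $K_x^\pm$ be $W_x^\pm$ with $V_x$ replaced by $Z_x$. Then $\xi_x^\pm$ is $K_x^\pm$ applied to an $x$-independent vector of norm at most one. Since $Z_xZ_{x'}^\dagger=V_xV_{x'}^\dagger$, Eq. (B5) implies

$$
\int\frac{d\theta}{\pi}\Big\|\sum_xK_x^{\pm\dagger}\Phi_x\Big\|^2\le\sum_x\|\Phi_x\|^2
$$

for any finite family $\Phi_x$. Equation (B6) follows by duality and the Cauchy–Schwarz inequality.

## Appendix C: Decay of the purity for equal masses

Here $t$ is large and $|x|\le6t$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

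### 1. One-particle estimates

Near $\theta=\pm\pi/2$, both $1/\Lambda$ and $e^{-\kappa}$ are analytic in $\theta$. Hence $R$, $S$, $m$, $b_0$, and $g_0$ extend analytically to the closed interval, with uniform exponential decay in position. At the endpoints, $V_0=1$ and $m=2$. In particular, $m$ is bounded above and away from zero.

Call an operator *local* if its kernel and its $\theta$ derivatives are $O(e^{-c(|y|+|y'|)})$. Let $\Theta$ project on $y\ge1$. Its commutators with $S$ and $m$ are local, and Eq. (B1) gives

$$
V_0=1+\Theta(S-1)+\text{local},\qquad V_0^\dagger\partial_\theta V_0=i\Theta m+\text{local}. \tag{C1}
$$

Let $Y$ be the position operator and $\mathcal Y=1+|Y|/t^2$. Then

$$
\|[\Pi,V_0]\mathcal Y^{-1}\|_1+\|[\Pi,V_0^\dagger]\mathcal Y^{-1}\|_1\le C\ln t. \tag{C2}
$$

By Eq. (C1), it suffices to prove this for $[\Pi,\Theta]$. Its kernel connects opposite sides of the origin, where it is a combination of the terms

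$$
\frac{e^{\pm ik_F(y-y')}}{|y|+|y'|}=e^{\pm ik_F(y-y')}\int_0^\infty e^{-\tau|y|}e^{-\tau|y'|}\,d\tau .
$$

On each of the two blocks, the integrand has rank one. After multiplication by $\mathcal Y^{-1}$, its trace norm is at most $C\tau^{-1/2}e^{-\tau/2}\min(1+\tau^{-1/2},t)$. Integration gives Eq. (C2).

Let $\chi$ project on $|y|\le7t$. If $\mathcal T$ is unitary and $\|[Y,\mathcal T]\|=O(t)$, then $\mathcal Y\mathcal T\chi$ is uniformly bounded, so

$$
\|[\Pi,V_0]\mathcal T\chi\|_2^2+\|[\Pi,V_0^\dagger]\mathcal T\chi\|_2^2\le C\ln t. \tag{C3}
$$

This applies to $e^{\pm iht}$, to $V_y$ and $V_y^\dagger$, to translations by $O(t)$, and to products of a fixed number of these.

### 2. The phase of the integrand

Let $\mathcal B_+$ be the set of occupied momenta and $\mathcal B_-$ the set of empty ones. Uniformly in $\theta$ and $x$, we have in norm

$$
\partial_\theta\xi_x^\pm=iF_\pm\xi_x^\pm+O(\ln t),\qquad F_\pm=\pm\int_{\mathcal B_\pm}\frac{dk}{2\pi}\,m(k)(2t\sin k-x). \tag{C4}
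$$

To prove this, note first that the derivatives of $b_x$ and $\zeta_x$ are bounded. Next,

$$
Z_x^\dagger\partial_\theta Z_x=e^{-iht}V_0\Delta V_0^\dagger e^{iht},\qquad
\Delta=e^{iht}(V_x^\dagger\partial_\theta V_x)e^{-iht}-V_0^\dagger\partial_\theta V_0 .
$$

Set $\tilde\Pi=V_0^\dagger\Pi V_0$. By Wick's theorem, the derivative of $\Gamma(Z_x)\Omega$ is $\operatorname{Tr}(\tilde\Pi\Delta)\,\Gamma(Z_x)\Omega$ plus a vector of norm $\|(1-\tilde\Pi)\Delta\tilde\Pi\|_2$.

With $\phi(k)=-2t\cos k-kx$, Eq. (C1) gives the momentum kernel

$$
\Delta(k,k')=\big(e^{i\phi(k)-i\phi(k')}-1\big)\left[\frac{i\,m(k')}{e^{i(k-k')}-1}+\text{smooth}\right], \tag{C5}
$$

where the smooth term does not depend on $x$ or $t$. The singularity at $k=k'$ cancels. The same calculation shows that $V_x-e^{-iht}V_0e^{iht}$ has a kernel smooth in $k$, $k'$, and $\theta$. Thus $Z_x-1$ is trace class and differentiable in that norm.

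Equation (C5) gives

$$
\Delta(k,k)=im\,(2t\sin k-x),\qquad |\Delta|\le C\min(t,|k-k'|^{-1}),\qquad|\partial_k\Delta|\le Ct^2,
$$

with distances taken on the circle. Therefore $\operatorname{Tr}(\Pi\Delta)=iF_+$, $\|(1-\Pi)\Delta\Pi\|_2^2\le C\ln t$, and $\|\mathcal Y\Delta\|\le C$.

By Eq. (C2), $\|(\tilde\Pi-\Pi)\Delta\|_1\le C\ln t$, so replacing $\tilde\Pi$ by $\Pi$ costs $O(\ln t)$. This proves the upper case of Eq. (C4). The lower case has the additional phase derivative $2x-E_b't$, and Eq. (B2) gives $F_++2x-E_b't=F_-$.

### 3. Overlaps of the bath states

Fix either sign, two angles $\theta,\theta'$, and a site $|y|\le6t$. We show that there is a $c_0>0$, independent of these choices, such that

$$
|\langle\xi_y(\theta'),\xi_x(\theta)\rangle|\le Ct^{-c_0} \tag{C6}
$$

for all but $O(t^{1/4})$ values of $x$.

Call the two vectors $\xi'$ and $\xi$. We may assume that they are nonzero. Their projectors on occupied orbitals, $\Pi_{\xi'}$ and $\Pi_\xi$, differ from the corresponding $Z\Pi Z^\dagger$ by at most 2 in Hilbert–Schmidt norm. Moreover,

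$$
Z_x\Pi Z_x^\dagger=\Pi_x+V_xDV_x^\dagger,\qquad \Pi_x=V_x\Pi V_x^\dagger,\qquad D=e^{-iht}(\tilde\Pi-\Pi)e^{iht}.
$$

Set $D'=\Pi_{\xi'}-\Pi$. Neither $D$ nor $D'$ depends on $x$, and Eq. (C3) gives $\|D\chi\|_2^2+\|D'\chi\|_2^2\le C\ln t$.

Let $\ell=\lfloor t^{1/10}\rfloor$, and let $\chi_x$ project on $[x-2\ell,x+2\ell]$. Summing over $x$ shows that

$$
\|D\chi_x\|_2^2+\|D'\chi_x\|_2^2+\|\chi_xe^{-iht}g_0\|^2\le1/\ell \tag{C7}
$$

for all but $O(\ell^2\ln t)$ sites. We take $x$ satisfying Eq. (C7) and distinguish two cases, using a small constant $\epsilon_0$ that is fixed in the second case.

*Angles $\theta$ at distance at least $\epsilon_0$ from the endpoints.* Let $\chi'_x$ project on $[x-\ell,x+\ell]$. Equation (C7) and the exponential decay of the kernel of $V_x$ give

$$
\|\Pi_\xi-\Pi_{\xi'}\|_2\ge\|\chi_x'(\Pi_x-\Pi)\|_2-C\ge\|\chi_0'[\Theta,(S-1)\Pi]\|_2-C.
$$

At separation $n$, the kernel of $(S-1)\Pi$ is

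$$
\frac{[S(k_F)-1]e^{ik_Fn}-[S(-k_F)-1]e^{-ik_Fn}}{2\pi in}+O(n^{-2}).
$$

Each $1\le n\le\ell$ occurs at least $n$ times in the last Hilbert–Schmidt norm. The oscillating cross terms have a bounded sum because $0<k_F<\pi$, and $|S(\pm k_F)-1|$ is bounded below in this range of angles. Hence $\|\Pi_\xi-\Pi_{\xi'}\|_2^2\ge c\ln\ell$ for large $t$.

A nonzero overlap of normalized Slater states has modulus equal to the product of the cosines of their principal angles. This gives Anderson's inequality [18],

$$
|\langle\xi',\xi\rangle|\le\exp\big(-\tfrac14\|\Pi_\xi-\Pi_{\xi'}\|_2^2\big),
$$

and Eq. (C6) follows.

*Angles $\theta$ within $\epsilon_0$ of an endpoint.* We use the weighted norm $\|(1+|Y-x|)^{1/4}\varphi\|$. The discrete Hilbert transform is bounded in this norm [25], and hence so is $\Pi$. The operators $V_x-1$ and $V_x^\dagger-1$ are $O(\epsilon_0)$ in it.

For small $\epsilon_0$, the equation

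$$
[\Pi_x\Pi+(1-\Pi_x)(1-\Pi)]\psi=b_x
$$

can therefore be solved by a Neumann series, because the operator in brackets equals $1+(\Pi_x-\Pi)(2\Pi-1)$. The solution is $\psi=\delta_x+O(\epsilon_0)$ in the weighted norm.

For the upper sign, take $\varphi=\Pi\psi$. Then $\|\varphi\|\ge\sqrt f/2$ and $\Pi_x(\varphi-b_x)=0$. The parts of $\varphi$ and of $v=V_x^\dagger(\varphi-b_x)$ outside the range of $\chi_x$ have norm $O(\ell^{-1/4})$. Using $c(b_x)\xi=0$ and Eq. (C7), we find

$$
\|c^\dagger(\varphi)\xi'\|\le\|D'\varphi\|\le C\ell^{-1/4},
$$

$$
\|c(\varphi)\xi\|=\|c(\varphi-b_x)\xi\|\le|\langle v,e^{-iht}g_0\rangle|+\|Dv\|\le C\ell^{-1/4}.
$$

The orbital $\varphi$ is thus almost filled in one state and almost empty in the other. Inserting $\{c(\varphi),c^\dagger(\varphi)\}=\|\varphi\|^2$ between the two states gives Eq. (C6). For the lower sign, take $\varphi=(1-\Pi)\psi$ and exchange $c$ with $c^\dagger$.

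### 4. Bound on the purity

The quantity $\mathcal P^{1/4}$ is the Schatten 4-norm of the coefficient matrix of the total state. It obeys the triangle inequality and is at most the Hilbert norm. We may therefore treat the two signs in Eq. (4) separately and discard any part whose Hilbert norm is bounded by a negative power of $t$. By Eq. (1), this includes the sites $|x|>6t$.

Write $F_\pm=\pm\mu(\theta)[t\,w(\theta)-x]$, where $\mu=\int_{\mathcal B_\pm}m\,dk/2\pi\ge c$ and $w$ is the $m$-weighted mean of $2\sin k$ on $\mathcal B_\pm$. The function $w$ is analytic on the closed interval. It vanishes at $\theta=0$ and is positive for $0<\theta<\pi/2$, because then $m(k)>m(-k)$ whenever $\sin k>0$. In particular, $w$ is not constant.

For a small $\epsilon>0$, we divide the angles into three sets.

(i) The set $\mathcal N=\{|w'|<t^{-\epsilon}\}$ has measure $O(t^{-\epsilon/j})$, where $j\ge1$ bounds the orders of the zeros of $w'$. Its contribution can be discarded by Eq. (B6).

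(ii) The angles outside $\mathcal N$ with $|tw-x|>B:=t^{1/2+\epsilon}$ form a bounded number of intervals, on each of which $w$ is monotonic. There, both the supremum and the total variation of $1/F_\pm$ are $O(1/B)$. Integration by parts using Eq. (C4) bounds their contribution to $\Psi_x$ by $C\ln t/B$. The sum of the squared norms over $x$ is $O(t^{-2\epsilon}\ln^2t)$, so this part can also be discarded.

(iii) The remaining set $\mathcal S_x$ has measure $O(t^{-1/2+2\epsilon})$, and each angle belongs to at most $2B+1$ of these sets. For $\Phi_x=\int_{\mathcal S_x}\xi_x\,d\theta/\pi$, the Cauchy–Schwarz inequality and Eq. (C6) give

$$
\begin{aligned}
\sum_{x,y}|\langle\Phi_y,\Phi_x\rangle|^2
&\le Ct^{-1+4\epsilon}\iint d\theta\,d\theta'\sum_{y:\,\theta'\in\mathcal S_y}\;\sum_{x:\,\theta\in\mathcal S_x}|\langle\xi_y(\theta'),\xi_x(\theta)\rangle|^2\\
&\le Ct^{-1+4\epsilon}B\,\big(Bt^{-2c_0}+t^{1/4}\big)\\
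&=C\big(t^{6\epsilon-2c_0}+t^{5\epsilon-1/4}\big).
\end{aligned}
$$

For $\epsilon<\min(c_0/3,1/20)$, all contributions decrease as powers of $t$. This proves Eq. (3).

## References

[1] W. H. Zurek, Rev. Mod. Phys. **75**, 715 (2003).

[2] R. Islam *et al.*, Nature **528**, 77 (2015).

[3] N. Darkwah Oppong *et al.*, arXiv:2011.12411.

[4] A.-M. Visuri, J. J. Kinnunen, J. E. Baarsma, and P. Törmä, arXiv:1604.06638.

[5] B. Paredes, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett. **95**, 140501 (2005); A. Smith, J. Knolle, D. L. Kovrizhin, and R. Moessner, Phys. Rev. Lett. **118**, 266601 (2017).

[6] T. Heitmann, J. Richter, T. Dahm, and R. Steinigeweg, arXiv:2004.13604.

[7] R. Carmona, A. Klein, and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987).

[8] C. Shubin, R. Vakilian, and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).

[9] A. Gorodetski and V. Kleptsyn, arXiv:2403.15970.

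[10] S. Ghosh, Probab. Theory Relat. Fields **163**, 643 (2015).

[11] J. B. McGuire, J. Math. Phys. **6**, 432 (1965); E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).

[12] D. M. Edwards, Prog. Theor. Phys. Suppl. **101**, 453 (1990); H. Castella and X. Zotos, Phys. Rev. B **47**, 16186 (1993).

[13] O. Gamayun, A. G. Pronko, and M. B. Zvonarev, Nucl. Phys. B **892**, 83 (2015).

[14] O. Gamayun, O. Lychkovskiy, and M. B. Zvonarev, SciPost Phys. **8**, 053 (2020).

[15] F. T. Sant'Ana, arXiv:2611.32280.

[16] H. Hu, J. Wang, and X.-J. Liu, Phys. Rev. Lett. **134**, 153403 (2025).

[17] T. Ishiyama, K. Fujimoto, and T. Sasamoto, arXiv:2602.21541.

[18] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[19] J. Goold, T. Fogarty, N. Lo Gullo, M. Paternostro, and Th. Busch, arXiv:1104.2577.

[20] E. Burovski, V. Cheianov, O. Gamayun, and O. Lychkovskiy, Phys. Rev. A **89**, 041601 (2014).

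[21] A. Okounkov and N. Reshetikhin, J. Am. Math. Soc. **16**, 581 (2003); R. Kenyon, A. Okounkov, and S. Sheffield, Ann. Math. **163**, 1019 (2006); V. Gorin, *Lectures on Random Lozenge Tilings* (Cambridge University Press, 2021).

[22] H. Furstenberg, Trans. Am. Math. Soc. **108**, 377 (1963).

[23] H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989). For passing from a fixed energy to an interval, see also A. Elgart, M. Tautenhahn, and I. Veselić, Ann. Henri Poincaré **12**, 1571 (2011).

[24] W. Kirsch, arXiv:0709.3707.

[25] R. Hunt, B. Muckenhoupt, and R. Wheeden, Trans. Am. Math. Soc. **176**, 227 (1973).
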